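\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\adj}{\operatorname{adj}}

\newtheorem{mainthm}{\sc Theorem}
\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{prop}[thm]{\sc Proposition}
\newtheorem{defn}[thm]{\sc Definition}

\title{Periodic orbits of prescribed energy for integrable systems with degenerate twist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that, for a Hamiltonian which is constant on the fibres of a Lagrangian torus fibration of a rational symplectic manifold, an isoenergetic degeneracy of corank one cannot remove the periodic orbits from more than countably many compact energy levels. This gives a case of the Weinstein conjecture in every dimension.

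\tableofcontents
\end{abstract}

\section*{Introduction}
\addcontentsline{toc}{section}{\numberline{}Introduction}

Let $H$ be a smooth function on a symplectic manifold $(M,\omega)$ and let $\Sigma$ be a compact regular level of $H$. The periodic orbits on $\Sigma$ are the generators of Rabinowitz Floer homology \cite{cf}. Abbondandolo and Merry \cite{am} describe them as one-periodic orbits of the Hamiltonian $\tau H$ on the time-energy extended phase space. Floer homology produces such an orbit whenever it differs from the homology of $\Sigma$, but no general reason is known for this to happen. The Weinstein conjecture \cite{wei}, which asks for an orbit on every $\Sigma$ of contact type, holds in $\R^{2n}$ \cite{vit} and for three-dimensional $\Sigma$ \cite{tau}, and is open in general.

Without the contact assumption, almost every compact level in $\R^{2n}$ still carries a periodic orbit \cite{hz,str}. On other manifolds a whole interval of levels can be free of periodic orbits, as was shown by Zehnder \cite{zeh} (see also \cite{ush}). These examples use symplectic forms with incommensurable periods. We call $\omega$ \emph{rational} if its periods lie in $a\Q$ for some $a>0$, which is the case if $\omega$ is exact. If no rational form admitted an interval of compact regular levels without periodic orbits, the Weinstein conjecture would follow.

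Zehnder's example is integrable, and this paper studies the question for integrable systems. Let $\dim M=2n\geq 4$, let $\pi:M\to B$ be a fibration by Lagrangian tori over a connected base, and assume that
\begin{equation}\label{setting}
H=h\circ\pi,\qquad h:B\to I \ \mbox{ is a proper submersion onto an open interval.}
\end{equation}
The fibration may have arbitrary monodromy. In action coordinates $\nu=dh$ is the frequency vector, and the periodic orbits fill the tori over the points $x$ at which
\[
\tau\,\nu(x)\in\Z^n\qquad\mbox{for some }\tau\neq0 .
\]
We call these tori \emph{periodic}. The other tori contain no periodic orbit. The \emph{twist} at $x$ is the restriction $b_x$ of the Hessian of $h$, taken in action coordinates, to $\ker\nu(x)$. We set
\[
c(x):=\dim\ker b_x\in\{0,\dots,n-1\},\qquad c(E):=\min_{h(x)=E}c(x).
\]
The condition $c(x)=0$ is isoenergetic non-degeneracy \cite[Appendix 8]{arn}. It implies that periodic tori are dense near $x$ in the energy level. When $c(E)\geq1$, the frequency ratios on the level $E$ fill a set of measure zero, and there is no local reason for any of them to be rational. Our main result is that a global reason exists.

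\begin{mainthm}\label{one}
Assume \eqref{setting} and let $\omega$ be rational. Then the following hold for all $E\in I$ outside a countable set.
\begin{enumerate}[(i)]
\item If $c(E)\leq1$, the periodic tori are dense in the non-empty open subset of $h^{-1}(E)$ on which $c(x)=c(E)$.
\item If $c(E)=n-1$, all tori of energy $E$ are periodic.
\end{enumerate}
\end{mainthm}

Neither rationality nor properness can be dropped, and exceptional energies do occur for exact forms. Examples are given in Section \ref{examples}.

For Reeb flows there are no exceptions. Let $(\Sigma,\alpha)$ be a closed connected contact manifold of dimension $2n-1$ which is fibred by $n$-tori on which $d\alpha$ vanishes. Such tori are invariant under the Reeb flow. The symplectization then satisfies \eqref{setting}, and the number $c(E)$ is the same for all levels. We denote it by $c(\alpha)$.

\begin{mainthm}\label{two}
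If $c(\alpha)\leq1$ or $c(\alpha)=n-1$, then the closed Reeb orbits of $\alpha$ are dense in a non-empty open subset of $\Sigma$.
\end{mainthm}

No filling of $\Sigma$ and no global torus action are assumed. Contact forms of this kind without a global torus action arise for instance from units of number fields \cite{mnw}. For integrable Reeb flows with a global action, or in dimension three, see \cite{ler,ghs}.

With at most three frequencies the two cases of Theorem \ref{one} are exhaustive, and singular fibres can be allowed.

\begin{mainthm}\label{three}
Let $(M,\omega)$ be a rational symplectic manifold of dimension $2n$ and let $F=(F_1,\dots,F_n)$ be a Liouville integrable system with non-degenerate singularities. Assume that $H=F_1$ is a proper submersion onto an open interval, and that $dF$ has rank at most three at some point (which is automatic if $n\leq3$). Then all but countably many levels of $H$ carry a periodic orbit.
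\end{mainthm}

The proofs do not use holomorphic curves. If $c(E)=1$, an open part of the level $h^{-1}(E)$ is ruled by straight lines along which the frequency is constant. In Section \ref{rulings} we show that these lines are complete and that most of them are recurrent. Completeness is an analogue of the classical completeness of nullity leaves in Riemannian geometry \cite{hn,fer}. Here there is no compatible metric, and we use the invariance of the volume form instead.

In Section \ref{symmetries} we deduce from recurrence that the level, although merely smooth, has local affine symmetries which move points along the lines. This step is an instance of Gromov's theory of rigid geometric structures \cite{gro,dg,ben}. It is close in spirit to the Borel density theorem and to the work of Goldman and Hirsch on algebraic hulls of affine holonomy groups \cite{gh}. We then use the arithmetic of the monodromy to show that enough of these symmetries are defined over $\Q$. A dimension count finally identifies the set of frequencies locally with the projection of a vector bundle over $\Q$, whose rational points are dense.

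\paragraph{Outlook.} These results fall short of the Weinstein conjecture, even for integrable flows: the range $2\leq c(E)\leq n-2$ is not treated. There the lines are replaced by affine leaves of higher dimension. We do not know that these are complete, a question of the same nature as Markus' completeness problem for closed affine manifolds with parallel volume. Theorem \ref{two} says that a counterexample to the Weinstein conjecture which is fibred as above would have to lie in this range.

\numberwithin{equation}{section}

\section{Periodic tori on an energy level}

\subsection{Action coordinates}

We assume \eqref{setting} and rescale $\omega$ so that its periods are rational. Let $\tilde B$ be the universal cover of $B$, with deck group $\Gamma$, and put $V:=\R^n$. By the action-angle theorem \cite{dui}, the action coordinates define a local diffeomorphism $D:\tilde B\to V$ such that
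\[
D\circ\gamma=\rho(\gamma)\circ D,\qquad \rho(\gamma)v=A_\gamma v+a_\gamma,\qquad A_\gamma\in \mathrm{GL}(n,\Z),
\]
for all $\gamma\in\Gamma$. We use $D$ to identify the tangent spaces of $\tilde B$ with $V$, so that $\nu=dh$ is a map $\tilde B\to V^*\setminus\{0\}$.

\begin{lem}\label{rational}
After composing $D$ with a translation, $a_\gamma\in\Q^n$ for every $\gamma\in\Gamma$.
\end{lem}

\begin{proof}
Let $\Lambda$ be the local system of the first homology groups of the fibres. The cocycle $\gamma\mapsto a_\gamma$ has a class in
\[
H^1(\Gamma;V)=\mathrm{Hom}(H_1(B;\Lambda),\R).
\]
A 1-cycle with coefficients in $\Lambda$ is a finite sum of paths labelled by fibre classes. Lift each path to a cylinder swept out by loops in the fibres. In each fibre the boundary loops add up to zero in homology, so they can be capped inside that fibre, which adds no symplectic area. We obtain a 2-cycle in $M$. The area of each cylinder is the variation of the corresponding action coordinate, so our class takes the value $\pm\int\omega$ over this 2-cycle. It therefore comes from $H^1(\Gamma;\Q^n)$, and the cocycle differs from a rational one by a coboundary.
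\end{proof}

Thus $\rho(\Gamma)$ consists of rational points of the algebraic group $\A$ of affine maps of $V$ with determinant $\pm1$. By a $\Q$-subgroup we mean an algebraic subgroup of $\A$ defined over $\Q$. An element $\xi$ of the Lie algebra of $\A$ is an affine vector field $v\mapsto\xi(v)$, whose linear part we denote by $A_\xi$.

The level $S_E:=h^{-1}(E)$ is closed and $B\cong S_E\times I$. Hence $S_E$ and its preimage $\tilde S_E\subset\tilde B$ are connected. The differential of the Gauss map $[\nu]:\tilde S_E\to\mathbb{P}(V^*)$ at $x$ has kernel $\ker b_x$, and therefore rank $n-1-c(x)$.

\subsection{The exceptional energies}

\begin{defn}
An energy $E\in I$ is \emph{exceptional} if one of the following holds.
\begin{enumerate}[(E1)]
\item $E$ is an isolated point of the set $\{e\in I\mid c(e)\geq1\}$.
\item There is a non-zero polynomial $p$ with rational coefficients such that $p\circ D$ vanishes on a non-empty open subset of $\tilde S_E$.
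\end{enumerate}
\end{defn}

\begin{lem}
The set of exceptional energies is countable.
\end{lem}

\begin{proof}
This is clear for (E1). In case (E2) choose $p$ of minimal degree. Then some partial derivative of $p$ does not vanish identically on the open set in question. So $\tilde S_E$ contains a non-empty open subset of the smooth hypersurface
\[
Z_p:=\{p\circ D=0,\ d(p\circ D)\neq0\}\subset\tilde B .
\]
For a fixed $p$ and different energies these open subsets of $Z_p$ are disjoint, so there are countably many of them. There are also only countably many $p$.
\end{proof}

We call $x\in\tilde B$ \emph{generic} if no non-zero rational polynomial vanishes at $Dx$. By taking the product of Galois conjugates, one sees that the same is then true for polynomials with algebraic coefficients. If $E$ is not exceptional, the generic points form a residual subset of $\tilde S_E$.

\subsection{Levels of corank at most one}

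If $c(E)=0$, the Gauss map is a local diffeomorphism on the set $\{c=0\}$, and Theorem \ref{one} (i) follows from the density of the rational points in $\mathbb{P}(V^*)$.

Let $E$ be non-exceptional with $c(E)=1$. We write $S=S_E$ and $\tilde S=\tilde S_E$, and we consider the open $\Gamma$-invariant set
\[
U:=\{x\in\tilde S\mid c(x)=1\}
\]
and the equivariant immersion
\[
\iota:=(D,\nu):\tilde S\to V\times V^*.
\]
The group $\A$ acts on $V\times V^*$, and $\xi$ induces the vector field $(v,\mu)\mapsto(\xi(v),-\mu\circ A_\xi)$. The heart of the paper is the following statement, which is proved in Sections \ref{rulings} and \ref{symmetries}.

\begin{prop}\label{hidden}
For every non-empty open set $O_0\subset U$ there are a non-empty open set $O\subset O_0$ and a connected $\Q$-subgroup $N$, with Lie algebra $\fn$, such that:
\begin{enumerate}[(i)]
\item every $\xi\in\fn$ is tangent to $\iota(O)$;
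\item for every $x$ in a non-meagre subset of $O$ there exists $\xi\in\fn$ with $\xi(Dx)\neq0$ and $\nu(x)\circ A_\xi=0$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{one} (i) for $c(E)=1$]
We must find a periodic torus over $O_0$. Let $d$ be the maximal dimension of the spaces $\fn(v):=\{\xi(v)\mid\xi\in\fn\}$, and let $V^\circ$ be the Zariski open set on which it is attained. Then
\[
\mathcal{N}:=\{(v,\mu)\in V^\circ\times V^*\mid \mu \mbox{ vanishes on }\fn(v)\}
\]
is a vector bundle over $V^\circ$ which is defined over $\Q$. It has dimension $2n-d$, and its rational points are dense in it.

Since $E$ is not exceptional, $Dx\in V^\circ$ for $x$ in an open dense subset of $O$. For such an $x$ we have $\iota(x)\in\mathcal{N}$ by (i). Moreover, $\iota(O)$ is locally a graph over $D(O)$, so (i) also shows that the linear map
\begin{equation}\label{orbitmap}
\fn\to V^*,\qquad\xi\mapsto\nu(x)\circ A_\xi ,
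\end{equation}
factors through $\fn(Dx)$. By (ii), its rank is at most $d-1$ on a non-meagre set. This condition is closed, so it holds on a non-empty open set $O'$. We shrink $O'$ so that $D(O')\subset V^\circ$, the rank of \eqref{orbitmap} is a constant $d'\leq d-1$, and
\[
X:=\{\lambda\nu(x)\mid x\in O',\ \lambda>0\}
\]
is a hypersurface in $V^*$. The last requirement can be met because the Gauss map has constant rank $n-2$ on $U$.

For $\mu=\lambda\nu(x)\in X$, the equations $\mu(\xi(v))=0$, $\xi\in\fn$, form an affine system for $v$ which has rank $d'$ and has the solution $Dx$. Hence
\[
\mathcal{N}_X:=\{(v,\mu)\in\mathcal{N}\mid\mu\in X\}
\]
is a non-empty manifold of dimension
\[
(n-1)+(n-d')\geq 2n-d=\dim\mathcal{N}.
\]
It is therefore open in $\mathcal{N}$, and it contains a rational point $(v,\mu)$. Then $\nu(x)$ is proportional to the rational covector $\mu$ for some $x\in O'$.
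\end{proof}

\subsection{Flat levels}

\begin{proof}[Proof of Theorem \ref{one} (ii)]
Let $E$ be non-exceptional with $c(E)=n-1$. The Gauss map is constant, so $D(\tilde S_E)$ is an open subset of a hyperplane $\{\varphi=0\}$, where $\varphi$ is affine. We must show that $d\varphi$ is proportional to a rational covector.

The hyperplane is invariant, so $\varphi\circ\rho(\gamma)=\chi(\gamma)\varphi$ for a character $\chi$ of $\Gamma$. Each $\chi(\gamma)$ is an eigenvalue of $A_\gamma$, and hence an algebraic unit. As $\Gamma$ is finitely generated, these values generate a number field $K$. The space $\mathcal{F}$ of affine functions which transform by $\chi$ is defined over $K$. Since it contains $\varphi$, it contains a non-constant function $\psi$ with coefficients in $K$. Consider the rational polynomial
\[
p:=\prod_{\sigma:K\to\C}\psi^\sigma .
\]
Units have norm $\pm1$, so $p^2\circ D$ descends to the closed manifold $S_E$. It does not vanish identically, because (E2) fails. At a point where it is maximal we obtain
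\[
\sum_{\sigma}\frac{d\psi^\sigma}{\psi^\sigma}\in\R\, d\varphi .
\]
The non-zero covectors $d\psi^\sigma$ are common eigenvectors of the matrices $A_\gamma$ for the pairwise distinct characters $\sigma\circ\chi$, while $d\varphi$ is an eigenvector for $\chi$. So the sum has only one term. This means that $K=\Q$ and that $d\varphi$ is proportional to the rational covector $d\psi$.
\end{proof}

\section{Reeb flows and singular fibres}

\subsection{Proof of Theorem \ref{two}}

Let $M=\Sigma\times(0,\infty)$, $\omega=d(r\alpha)$ and $H=r$. The tori of $\Sigma$, placed in the levels of $r$, form a Lagrangian fibration which satisfies \eqref{setting}. On each level the Hamiltonian flow is the Reeb flow. The map $(z,r)\mapsto(z,\lambda r)$ preserves the fibration and multiplies $\omega$, $H$ and the action coordinates by $\lambda$. Therefore all levels have the same corank $c(\alpha)$. Since $\omega$ is exact, Theorem \ref{one} applies, and it suffices to choose one non-exceptional level. \qed

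\subsection{Proof of Theorem \ref{three}}

We use only the following consequence of non-degeneracy (see \cite[Chapter 1]{bf}): near a point where $dF$ has rank $k$, the points of rank $k$ form a symplectic submanifold of dimension $2k$.

Let $k\in\{1,2,3\}$ be the minimal rank of $dF$, and let $Z$ be a connected component of the set where it is attained. Then $Z$ is a closed subset of $M$ and a rational symplectic submanifold. It is invariant under the flows of the $F_i$, so the vector fields $X_{F_i}|_Z$ are the Hamiltonian vector fields of the restrictions $F_i|_Z$. In particular, $H|_Z$ is a proper submersion, and its image is the whole interval.

The map $F|_Z$ is proper and has constant rank $k$. The components of its fibres are compact orbits of the Hamiltonian $\R^n$-action, and hence Lagrangian tori in $Z$. The linear relations among the $dF_i$ are constant along an orbit. So near each torus $k$ of the functions $F_i$ define a submersion, and the tori are the fibres of a fibration of $Z$.

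If $k=1$, these tori are periodic orbits. If $k=2$ or $k=3$, every level of $H|_Z$ has corank $0$, $1$ or $k-1$, and we apply Theorem \ref{one} to $Z$. \qed

\subsection{Examples}\label{examples}

We write $(I_1,\dots,I_n)$ for the action coordinates and use the standard symplectic form on $B\times\T^n$.

\emph{Rationality is needed.} Let $\beta$ be irrational, and set
\[
B=\bigl(\R^2/\Z(-\beta,1)\bigr)\times\T^{n-2},\qquad h=I_1+\beta I_2+\sum_{j\geq3}\cos2\pi I_j .
\]
All levels are compact and have corank one. None of them carries a periodic orbit, since $\nu_2/\nu_1=\beta$. This is a variant of Zehnder's example. The numbers $1$ and $\beta$ are periods of $\omega$.

\emph{Properness is needed.} Let $n\geq3$ and $\beta^2\notin\Q$. On the set where $I':=(I_2,\dots,I_n)\neq0$, consider $h=I_1+\beta|I'|$. The symplectic form is exact and $c\equiv1$. The frequencies satisfy $\nu_2^2+\dots+\nu_n^2=\beta^2\nu_1^2$, so there is no periodic orbit.

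\emph{Exceptional energies occur.} Let $A\in\mathrm{SL}(2,\Z)$ have trace larger than two, and let $x_1,x_2$ be coordinates along its eigenlines. The quotient of $\{x_2>0\}\times\T^2$ by the symplectic lift of $A$ is an exact symplectic manifold, and $h=x_1x_2$ satisfies \eqref{setting}. On the level $h=0$ the frequency is $x_2\,dx_1$, which has irrational slope.

\section{The rulings}\label{rulings}

In this section and the next, $E$ is non-exceptional and $c(E)=1$. The Gauss map has constant rank $n-2$ on $U$. We call the connected components of its fibres in $U$ \emph{rulings}. They are the leaves of the line field $\ker b$.

\subsection{Completeness}

Let $x\in S$. Choose a basis $e_1,\dots,e_n$ of $T_xB$ which has determinant $\pm1$ in action coordinates and satisfies $\nu(e_1)=\dots=\nu(e_{n-1})=0$ and $\nu(e_n)=1$. Set
\[
\Omega_x:=\sum_{i,j<n}\adj\bigl(b_x(e_k,e_l)\bigr)_{ij}\;e_i\otimes e_j ,
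\]
where $\adj$ denotes the matrix of cofactors. Two such bases of $\ker\nu$ differ by a matrix of determinant $\pm1$. Hence $\Omega$ is a well-defined smooth tensor field on the closed manifold $S$. On $U$ it has rank one, so
\[
\Omega=\pm W\otimes W ,
\]
where $W$ is a nowhere vanishing vector field, defined up to sign, which spans $\ker b$. We shall use two properties of $W$. It is bounded with respect to a Riemannian metric lifted from $S$. It is also determined by the immersion $\iota$, so up to sign it is preserved by every element of $\A$ which maps an open piece of $\iota(U)$ to another one.

\begin{prop}\label{complete}
The map $D$ sends each ruling bijectively onto a full affine line, and $\nu$ is constant along each ruling. If $t$ is an affine parameter on a ruling, then $W=\pm|P(t)|^{-1/2}\partial_t$, where $P$ is a polynomial without real zeros.
\end{prop}

\begin{proof}
Let $R$ be the ruling through $x_0$. Choose real affine coordinates $(y,t,z)\in\R^{n-2}\times\R\times\R$ on $V$, with determinant $\pm1$ and origin $Dx_0$, in which $\ker\nu(x_0)=\{z=0\}$ and $\ker b_{x_0}$ is the $t$-axis. The tangent hyperplane is constant along $R$. So near each point of $R$ the level $h=e$ is a graph $z=f(y,t,e)$. We write $f$ for $f(\cdot,\cdot,E)$, and we put $\ell:=\partial_ef|_{e=E}$, which has no zeros.

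\emph{Step 1: a normal form.} Near $x_0$ the matrix $\Hess_yf$ is invertible, so $s:=\nabla_yf$ and $t$ are coordinates on $\tilde S$. The Gauss map has rank $n-2$, so $\partial_tf=g(s)$ for some function $g$. The function $q:=s\cdot y+tg-f$ satisfies $dq=y\cdot ds+t\,dg$. Hence it depends only on $s$, and
\begin{equation}\label{normal}
y=\nabla q(s)-t\nabla g(s).
\end{equation}
Near $x_0$ the ruling is given by $s=0$, so it is a segment of the $t$-axis.

The set of points of $R$ near which \eqref{normal} holds, with the same germs $q$ and $g$ at $s=0$, is open. It is also closed in $R$. Indeed, at a limit point in $R$ the kernel of $b$ is still the $t$-axis, so $\Hess_yf$ is invertible there and the argument can be repeated. Therefore $D$ maps $R$ onto an open interval of the $t$-axis, and along $R$ we have
\begin{equation}\label{J}
\frac{1}{\det\Hess_yf}=J(t):=\det\bigl(\Hess q(0)-t\Hess g(0)\bigr).
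\end{equation}
The function $J$ is a polynomial. (For $n=2$ there are no variables $y$, and $J=1$.) The cofactor matrix of $\Hess_{(y,t)}f$ along $R$ is $J^{-1}\partial_t\otimes\partial_t$.

\emph{Step 2: the normal speed.} Since (E1) fails, the identity $\det\Hess_{(y,t)}f(\cdot,\cdot,e)=0$ holds for a sequence of energies $e\neq E$ which converges to $E$. So its derivative with respect to $e$ vanishes at $E$. Along $R$ this derivative is $J^{-1}\partial_t^2\ell$. Thus $\ell$ is an affine function of $t$ on $R$.

\emph{Step 3: the ends.} Along $R$ we have $\nu=dz/\ell$ and $b=-\ell^{-1}\Hess_{(y,t)}f$. Passing from the coordinate basis to a basis as in the definition of $\Omega$ contributes the factor $\ell^{-2}$, and we find
\[
\Omega=\pm\,P(t)^{-1}\,\partial_t\otimes\partial_t,\qquad P:=\ell^{\,n}J .
\]
By Steps 1 and 2, $P$ is a polynomial. Since $W$ is bounded, the length of $\partial_t$ is at most a constant times $|P(t)|^{1/2}$.

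Suppose that the interval has a finite endpoint $t_*$. Then the corresponding end of $R$ has finite length, so it converges to a point $x_*$ of the complete manifold $\tilde S$. The tangent hyperplane at $x_*$ is again $\{z=0\}$. As $J$ is bounded near $t_*$, formula \eqref{J} shows that $\det\Hess_yf\neq0$ at $x_*$. So $x_*$ belongs to $U$, and hence to $R$, which is a contradiction.

Therefore $t$ ranges over all of $\R$. The affine function $\ell$ has no zeros, so it is constant, and so is $\nu$. Finally, $J$ has no real zeros by \eqref{J}.
\end{proof}

Let $\Delta$ be a small disc in $U$ of dimension $n-2$ which is transverse to the rulings. By Proposition \ref{complete} there is a local diffeomorphism $\Delta\times\R\to U$, $(s,t)\mapsto x(s,t)$, such that $x(s,0)=s$ and
\begin{equation}\label{tube}
\iota(x(s,t))=\bigl(a(s)+tw(s),\ \nu(s)\bigr)
\end{equation}
for suitable smooth maps $a$ and $w$. When a point $x\in U$ is fixed, we write $x(t)$ for an affine parametrization of its ruling with $x(0)=x$.

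\subsection{Recurrence}

\begin{defn}
Let $G$ be a $\Q$-subgroup. A point $x\in U$ is \emph{$G$-recurrent} if there are $t_i\in\R$ and $\gamma_i\in\Gamma$ such that
\[
|t_i|\to\infty,\qquad\rho(\gamma_i)\in G,\qquad\gamma_i\,x(t_i)\to x .
\]
\end{defn}

If $x$ is $G$-recurrent, then so is every point of its ruling. Indeed, $|P|$ is bounded away from zero, so the flow of $W$ is complete on each ruling, and $\Gamma$ commutes with this flow up to the sign of time.

\begin{prop}\label{recurrent}
The $\A$-recurrent points form a residual subset of $U$.
\end{prop}

\begin{proof}
Let $U_m$ be the set of those $x\in U$ whose ruling contains a point $x'$ with $|Dx'-Dx|>m$ and $\mathrm{dist}(\Gamma x',x)<1/m$. These sets are open, and their intersection consists of $\A$-recurrent points. To show that they are dense, it is enough to prove the following claim for an arbitrarily small closed transverse disc $\Delta$, which we identify with its image in $S$: for almost every $s\in\Delta$, the projection of $x(s,t)$ to $S$ lies in $\Delta$ for arbitrarily large $t$. (If $n=2$, then $\Delta$ is a point, with the counting measure.)

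Let $\Delta_k$ be the set of those $s$ for which this does not happen for any $t\geq k$. The number of times at which a segment $x(s,[0,k])$ meets $\Delta$ in $S$ is bounded by some number $C$ which does not depend on $s$. Then the map
\[
\Delta_k\times(0,\infty)\to S,\qquad(s,t)\mapsto x(s,t),
\]
is at most $2C$ to one. Indeed, the preimages of a point correspond to segments of one leaf which start in $\Delta$ and end at that point. Among those which arrive from the same side, a longer one passes through the starting points of the shorter ones.

The action coordinates define a density on $B$. Dividing it by $dh$ gives a smooth density on $S$, of finite total mass. By \eqref{tube}, its pullback to $\Delta\times\R$ has the form $|Q(s,t)|\,ds\,dt$, where $Q$ is polynomial in $t$ and has no zeros. In particular, $\int_0^\infty|Q(s,t)|\,dt=\infty$ for every $s$. Hence $\Delta_k$ has measure zero for every $k$.
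\end{proof}

\section{Hidden symmetries}\label{symmetries}

We now prove Proposition \ref{hidden}. We use the following facts about linear algebraic groups in characteristic zero.

\begin{enumerate}[(A)]
\item (Rosenlicht \cite{ros}; for this form see \cite{dg,ben}.) A real algebraic variety with an algebraic action of $G$ is a finite disjoint union of smooth, locally closed, $G$-invariant subvarieties. Each of them carries a $G$-invariant regular map to a Euclidean space whose differential has the tangent spaces of the orbits as its kernels.
\item (\cite[\S7]{bor}.) A Lie subalgebra and its algebraic hull have the same derived algebra. The group generated by connected $\Q$-subgroups is a connected $\Q$-subgroup, and its Lie algebra is generated by theirs.
\item (\cite[\S4, \S10]{bor}.) The Lie algebra of an algebraic group is closed under Jordan decomposition. A connected commutative group over $\Q$ is the product of a torus and a vector group, both over $\Q$, and its connected algebraic subgroups split accordingly.
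\item (\cite[\S7]{bor2}.) A homomorphism defined over $\Q$ maps an arithmetic group into an arithmetic group, and in particular onto a discrete group.
\end{enumerate}

Fix $O_0\subset U$. Among the $\Q$-subgroups $G$ for which the $G$-recurrent points form a non-meagre subset of $O_0$, choose one of minimal dimension. Such groups exist by Proposition \ref{recurrent}. We denote the Lie algebra of $G$ by $\fg$.

\subsection{Infinitesimal symmetries}

Put $j:=\dim G+2$. Let $Y$ be the variety of $j$-jets of $(n-1)$-dimensional submanifolds of $V\times V^*$, and let $\psi:\tilde S\to Y$ be the $j$-jet of $\iota$. The group $\A$ acts algebraically on $Y$, and $\psi\circ\gamma=\rho(\gamma)\circ\psi$. Let $K_x$ be the stabilizer of $\psi(x)$ in $G(\R)$, and let $\fk_x$ be its Lie algebra. Being algebraic, $K_x$ has finitely many components.

The next lemma is the form which Gromov's Frobenius theorem \cite{gro} takes in our situation. We include the short proof.

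\begin{lem}\label{frobenius}
There are an open set $O\subset O_0$, in which the $G$-recurrent points are non-meagre, and a subalgebra $\fl\subset\fg$ with the following properties.
\begin{enumerate}[(i)]
\item For each $x\in O$, an element of $\fg$ is tangent to $\iota(O)$ near $\iota(x)$ if and only if it belongs to $\fl$.
\item For each $x\in O$, we have $\fk_x\subset\fl$, and $K_x$ normalizes $\fl$.
\item The set $\psi(O)$ lies in one stratum of $Y$ as in (A). If $\Phi$ is the invariant map of this stratum, then $\Phi\circ\psi$ has constant rank on $O$, and its level sets are locally the orbits of $\fl$.
\end{enumerate}
\end{lem}

\begin{proof}
For $\xi\in\fg$, let $\xi^\perp$ be the normal component along $\iota$ of the vector field induced by $\xi$. Let $\fl_i(x)$ be the space of those $\xi$ for which the $i$-jet of $\xi^\perp$ vanishes at $x$. These spaces decrease with $i$, and $\fl_i(x)$ is determined by $\psi(x)$ when $i<j$. The space $\fl_j(x)$ consists of the elements whose action on $Y$ is tangent to $\psi(\tilde S)$ at $\psi(x)$.

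Consider a connected open set on which $\fl_0,\dots,\fl_j$ have constant dimension. By the choice of $j$, there is an $i\leq j-2$ with $\fl_i=\fl_{i+1}$. Let $x\mapsto\xi_x$ be a smooth section of $\fl_{i+1}$. If we differentiate the condition $\xi_x\in\fl_i(x)$, the terms which come from moving the base point vanish, because $\xi_x\in\fl_{i+1}(x)$. So the derivatives of $x\mapsto\xi_x$ lie in $\fl_i(x)=\fl_{i+1}(x)$. Hence $\fl_{i+1}(x)$ is a fixed subspace $\fl$, and $\xi^\perp\equiv0$ for $\xi\in\fl$. It follows that $\fl=\fl_{j-1}(x)=\fl_j(x)$, which gives (i) and (ii).

If moreover $\psi$ maps our open set into one stratum, then the kernel of $d(\Phi\circ\psi)$ at $x$ is the set of values at $x$ of the elements of $\fl_j(x)=\fl$. This gives (iii) wherever the rank is constant.

All these conditions hold locally on an open dense subset of $O_0$. We cover this subset by countably many small open sets on which they hold. In at least one of them the $G$-recurrent points are non-meagre.
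\end{proof}

Let $L\subset G(\R)$ be the connected Lie subgroup with Lie algebra $\fl$. It need not be algebraic.

\subsection{The return maps}

\begin{lem}\label{returns}
Let $x\in O$ be $G$-recurrent, with sequences $t_i$ and $\gamma_i$. Then there is $\xi\in\fl$ such that
\begin{equation}\label{slide}
\exp(t\xi)\,\psi(x)=\psi(x(t))\qquad\forall t\in\R,
\end{equation}
and for all large $i$ we have
\begin{equation}\label{factor}
\rho(\gamma_i)=\exp(\eta_i)\,\kappa_i\,\exp(-t_i\xi),\qquad\eta_i\in\fl,\quad\eta_i\to0,\quad\kappa_i\in K_x .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{tube}, the curve $t\mapsto\psi(x(t))$ is a regular rational curve in $Y$. For small $t$ it lies in the stratum of Lemma \ref{frobenius}, and hence it does so for all but finitely many $t$. Thus $\phi(t):=\Phi(\psi(x(t)))$ is a rational function. By the invariance of $\Phi$,
\[
\phi(t_i)=\Phi\bigl(\psi(\gamma_ix(t_i))\bigr)\to\phi(0),
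\]
so $\phi(\infty)=\phi(0)$. The same argument applies to the $G$-recurrent points $x(t)$ for small $t$, and shows that $\phi$ is constant.

By Lemma \ref{frobenius} (iii), there is $\xi\in\fl$ whose value at $x$ is $\partial_t$. The local flow of $\xi$ preserves $\iota(O)$, and therefore it preserves $W$. So along the ruling, near $x$, the field $\xi$ is a constant multiple of $W=\pm|P|^{-1/2}\partial_t$. On the other hand $\xi$ is affine in $t$, and $P$ is a polynomial. This is possible only if $\xi=\partial_t$ along the ruling. Hence \eqref{slide} holds for small $t$, and then for all $t$ by analyticity.

The points $x_i:=\gamma_ix(t_i)$ converge to $x$ and satisfy $\Phi(\psi(x_i))=\Phi(\psi(x))$. By Lemma \ref{frobenius} (iii), $\psi(x_i)=\exp(\eta_i)\psi(x)$ with $\eta_i\in\fl$ and $\eta_i\to0$. Since also $\psi(x_i)=\rho(\gamma_i)\exp(t_i\xi)\psi(x)$, we obtain \eqref{factor}.
\end{proof}

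\begin{lem}\label{derived}
We have $[\fg,\fg]\subset\fl$.
\end{lem}

\begin{proof}
Let $x\in O$ be $G$-recurrent. By Lemma \ref{frobenius} (ii), $LK_x$ is a group which contains $L$ with finite index. The Zariski closure $G_x$ of $\rho(\Gamma)\cap LK_x$ is a $\Q$-subgroup of $G$, and its Lie algebra is contained in the algebraic hull of $\fl$. By \eqref{factor}, $x$ is $G_x$-recurrent.

There are only countably many $\Q$-subgroups, so the same group $G_x$ occurs for a non-meagre set of points $x$. By minimality this group has the dimension of $G$. Therefore $\fg$ is the algebraic hull of $\fl$, and the claim follows from (B).
\end{proof}

\subsection{Rationality of the symmetries}

By (B), there is a largest connected $\Q$-subgroup $N\subset G$ whose Lie algebra $\fn$ is contained in $\fl$. By Lemma \ref{derived} it contains the derived group of the identity component $G^0$. So $G^0/N$ is commutative, and by (C)
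\[
G^0/N=T\times\mathbb{U},\qquad\fg/\fn=\ft\oplus\fu ,
\]
where $T$ is a torus and $\mathbb{U}$ is a vector group. We write $\xi_\ft$ for the $\ft$-component of $\xi\in\fg$.

\begin{lem}\label{torus}
Let $x\in O$ be generic. If $\xi\in\fg$ vanishes at $Dx$, then $\xi_\ft=0$.
\end{lem}

\begin{proof}
Let $d$ and $V^\circ$ be as in the proof of Theorem \ref{one}, that is, $d$ is the maximal dimension of $\fn(v)$ and $V^\circ$ is the set where it is attained. Then $Dx\in V^\circ$. Call a subtorus of $T$ \emph{idle} if the preimage $\fn'$ of its Lie algebra in $\fg_\C$ satisfies $\dim\fn'(v)\leq d$ for all $v$. Equivalently, $\fn'(v)=\fn_\C(v)$ for all $v\in V^\circ$. The product of all idle subtori is idle. It is invariant under Galois conjugation, and hence defined over $\Q$.

We claim that this product is trivial. Let $\fn'\subset\fg$ be the corresponding real subalgebra. Near $Dx$, the local orbits of $\fn$ are the fibres of a submersion. The level and the covector field $\nu$ along it are $\fn$-invariant, so they descend under this submersion. Hence there is an $\fn$-invariant function $h'$ near $Dx$ which has the same 1-jet as $h$ along the level. The elements of $\fn'$ are tangent to the orbits of $\fn$, so they preserve $h'$ and are tangent to $\iota(O)$ near $\iota(x)$. Thus $\fn'\subset\fl$, and $\fn'=\fn$ by the maximality of $N$.

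By (C), the image in $T\times\mathbb{U}$ of the identity component of the stabilizer of $Dx$ is the product of a subtorus $T'$ and a vector group. For $T'$ the inequality $\dim\fn'(v)\leq d$ holds at $v=Dx$. Every subtorus of $T$ is defined over $\overline{\Q}$, so this inequality is expressed by polynomial equations with algebraic coefficients. Since $x$ is generic, these equations hold identically. So $T'$ is idle, and hence trivial.
\end{proof}

\begin{lem}\label{arith}
Let $x\in O$ be generic and $G$-recurrent, and let $\xi$ be as in Lemma \ref{returns}. Then $\xi\in\fn+\fk_x$.
\end{lem}

\begin{proof}
We regard $\fg$ as an algebra of matrices acting on $V\oplus\R$. By \eqref{slide}, $\xi$ acts nilpotently on the plane spanned by the line $Dx(\R)\times\{1\}$. So its semisimple part vanishes at $Dx$. By Lemma \ref{torus} and (C) we get $\xi_\ft=0$. The elements of $\fk_x$ vanish at $Dx$, so their $\ft$-components are zero as well.

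After passing to a subsequence, the elements $\kappa_i$ of \eqref{factor} have the form $k_i\kappa$, where $\kappa\in K_x$ is fixed and $k_i$ lies in the identity component of $K_x$. We may also assume that $\tau_i:=t_i-t_{i+1}$ satisfies $|\tau_i|\to\infty$. Put
\[
\delta_i:=\rho(\gamma_i)^{-1}\rho(\gamma_{i+1})=\exp(t_i\xi)\;\kappa^{-1}\bigl(k_i^{-1}\exp(-\eta_i)\exp(\eta_{i+1})\,k_{i+1}\bigr)\kappa\;\exp(-t_{i+1}\xi).
\]
The element $\kappa$ normalizes $L$ and the identity component of $K_x$. Hence $\delta_i\in L$, and its image in the commutative group $T\times\mathbb{U}$ is the exponential of the class of
\[
\beta_i=\tau_i\,\xi+\zeta_i+\theta_i\in\fl,\qquad\zeta_i:=\mathrm{Ad}_{\kappa^{-1}}(\eta_{i+1}-\eta_i)\to0,\qquad\theta_i\in\fk_x .
\]
In particular, $(\beta_i)_\ft=(\zeta_i)_\ft\to0$.

The homomorphism $G^0\to T$ is trivial on translations, since they are unipotent. So it factors through the group of linear parts, and by (D) it maps $\rho(\Gamma)\cap G^0$ onto a discrete group. It follows that $(\beta_i)_\ft=0$ for large $i$.

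By Lemma \ref{rational}, $\delta_i$ is a rational point of $G^0$. So for large $i$ the class of $\beta_i$ is a rational vector in $\fu$. Therefore $\fn+\R\beta_i$ is the Lie algebra of a $\Q$-subgroup, and it is contained in $\fl$. The maximality of $N$ gives $\beta_i\in\fn$, and hence
\[
\xi+\zeta_i/\tau_i\in\fn+\fk_x .
\]
The claim follows by letting $i$ tend to infinity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{hidden}]
Property (i) holds because $\fn\subset\fl$. The generic $G$-recurrent points form a non-meagre subset of $O$. Let $x$ be one of them. The elements of $\fk_x$ vanish at $\iota(x)$, so by Lemma \ref{arith} some $\xi'\in\fn$ has the same value at $\iota(x)$ as $\xi$. By \eqref{slide} and \eqref{tube}, this value is $(w,0)$, where $w\neq0$ is the direction of the ruling. Thus $\xi'(Dx)=w\neq0$ and $\nu(x)\circ A_{\xi'}=0$, which is (ii).
\end{proof}

\begin{thebibliography}{99}

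\bibitem{am} A.~Abbondandolo and W.~J.~Merry, \emph{Floer homology on the time-energy extended phase space}, arXiv preprint, November 2014.

\bibitem{arn} V.~I.~Arnold, \emph{Mathematical methods of classical mechanics}, 2nd ed., Springer, 1989.

\bibitem{ben} Y.~Benoist, \emph{Orbites des structures rigides (d'apr\`es M.~Gromov)}, Integrable systems and foliations, Progr. Math. 145, Birkh\"auser, 1997, 1--17.

\bibitem{bf} A.~V.~Bolsinov and A.~T.~Fomenko, \emph{Integrable Hamiltonian systems: geometry, topology, classification}, Chapman \& Hall/CRC, 2004.

\bibitem{bor2} A.~Borel, \emph{Introduction aux groupes arithm\'etiques}, Hermann, 1969.

\bibitem{bor} A.~Borel, \emph{Linear algebraic groups}, 2nd ed., Springer, 1991.

\bibitem{cf} K.~Cieliebak and U.~Frauenfelder, \emph{A Floer homology for exact contact embeddings}, Pacific J. Math. \textbf{239} (2009), 251--316.

\bibitem{dg} G.~D'Ambra and M.~Gromov, \emph{Lectures on transformation groups: geometry and dynamics}, Surveys in differential geometry (Cambridge, MA, 1990), 1991, 19--111.

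\bibitem{dui} J.~J.~Duistermaat, \emph{On global action-angle coordinates}, Comm. Pure Appl. Math. \textbf{33} (1980), 687--706.

\bibitem{fer} D.~Ferus, \emph{On the completeness of nullity foliations}, Michigan Math. J. \textbf{18} (1971), 61--64.

\bibitem{ghs} H.~Geiges, J.~Hedicke and M.~Sa\u{g}lam, \emph{Bott-integrable Reeb flows on 3-manifolds}, J. London Math. Soc. \textbf{109} (2024).

\bibitem{gh} W.~M.~Goldman and M.~W.~Hirsch, \emph{Affine manifolds and orbits of algebraic groups}, Trans. Amer. Math. Soc. \textbf{295} (1986), 175--198.

\bibitem{gro} M.~Gromov, \emph{Rigid transformations groups}, G\'eom\'etrie diff\'erentielle (Paris, 1986), Hermann, 1988, 65--139.

\bibitem{hn} P.~Hartman and L.~Nirenberg, \emph{On spherical image maps whose Jacobians do not change sign}, Amer. J. Math. \textbf{81} (1959), 901--920.

\bibitem{hz} H.~Hofer and E.~Zehnder, \emph{Symplectic invariants and Hamiltonian dynamics}, Birkh\"auser, 1994.

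\bibitem{ler} E.~Lerman, \emph{Contact toric manifolds}, J. Symplectic Geom. \textbf{1} (2003), 785--828.

\bibitem{mnw} P.~Massot, K.~Niederkr\"uger and C.~Wendl, \emph{Weak and strong fillability of higher dimensional contact manifolds}, Invent. Math. \textbf{192} (2013), 287--373.

\bibitem{ros} M.~Rosenlicht, \emph{A remark on quotient spaces}, An. Acad. Brasil. Ci. \textbf{35} (1963), 487--489.

\bibitem{str} M.~Struwe, \emph{Existence of periodic solutions of Hamiltonian systems on almost every energy surface}, Bol. Soc. Brasil. Mat. \textbf{20} (1990), 49--58.

\bibitem{tau} C.~H.~Taubes, \emph{The Seiberg--Witten equations and the Weinstein conjecture}, Geom. Topol. \textbf{11} (2007), 2117--2202.

\bibitem{ush} M.~Usher, \emph{Many closed symplectic manifolds with infinite Hofer--Zehnder capacity}, Trans. Amer. Math. Soc. \textbf{364} (2012), 5913--5943.

\bibitem{vit} C.~Viterbo, \emph{A proof of Weinstein's conjecture in $\R^{2n}$}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{4} (1987), 337--356.

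\bibitem{wei} A.~Weinstein, \emph{On the hypotheses of Rabinowitz' periodic orbit theorems}, J. Differential Equations \textbf{33} (1979), 353--358.

\bibitem{zeh} E.~Zehnder, \emph{Remarks on periodic solutions on hypersurfaces}, Periodic solutions of Hamiltonian systems and related topics, Reidel, 1987, 267--279.

\end{thebibliography}

\end{document}
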